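# Brane Worlds Beyond Linear Order: Non-Bending Branes with Scalar and Gauge Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the five-dimensional Einstein equations on an $S^1/Z_2$ orbifold whose two branes carry scalar and Yang–Mills fields, with the anisotropic stresses these produce. First we construct a gauge for perturbations of an arbitrary background in which the branes stay at fixed positions and the coupled bulk–brane system has a positive energy. We then prove that the full non-linear initial value problem is locally well posed, without symmetry, whenever the matter energy density is strictly convex in the momenta and field strengths. This covers inflaton models and the bosonic sector of the Standard Model. Finally, we show that the hypothesis cannot be dropped: a ghost scalar on one brane gives modes growing like $\exp(ck^{1/3}t)$ at wave number $k$.

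## I. Introduction

A basic question in brane world cosmology is whether the field equations determine the evolution of an inhomogeneous universe. Matter on a brane is a source for the bulk, and the bulk acts back on it through the induced metric. Perturbation theory presupposes that this coupled system has solutions which depend continuously on the initial data.

A metric-based formalism for two branes was set up in [1] and extended to anisotropic stresses by Dorca and van de Bruck [2]. They showed that, at first order around a homogeneous and isotropic background, both branes can be kept at fixed positions. The scalar anisotropic stress is then carried by an off-diagonal metric component. They left the solution of the bulk equations open.

Master variables for a maximally symmetric bulk were found in [3,4]. Deffayet [5] showed that the scalar master equation, with a perfect fluid or a scalar field on the brane, is well posed for each fixed wave number. Koyama et al. [6] found that an inflaton stays strongly coupled to the bulk on short scales, so the coupling is not a small correction. At the non-linear level, the closest published result known to us is that of Fournodavlos and Smulevici [7]. It treats an umbilic boundary, that is, a brane with tension and no matter. Other work on timelike boundaries concerns prescribed boundary data [8,9], some natural choices of which are ill posed [10,11].

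The aim of this paper is to solve the non-linear problem with dynamical fields on the branes, including fields that move at the speed of light. From [2] we take the idea of placing stress in the off-diagonal metric components. From [7] we take the use of the Codazzi equation to propagate the gauge. We also use Nash–Moser iteration with an approximate inverse [12,13], which was applied to timelike boundaries in [8]. The new ingredient is a choice of the off-diagonal components that decouples the matter, at leading order, from all metric perturbations of negative energy.

Section II contains the field equations and the main theorem. The gauge is constructed in Section III, and the linear problem is solved in Section IV. In Section V we pass to the non-linear equations. Ghost fields are treated in Section VI, and Section VII contains our conclusions.

## II. Field equations and initial data

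### A. The bulk and the brane matter

We work on one half of the orbifold, $\Omega=\mathbb T^3\times[0,R]$, with coordinates $(t,x^i,y)$ and branes at $y=0,R$. The signature is $(-++++)$ and the five-dimensional gravitational coupling is one. Let $q_{\mu\nu}$ be the induced metric, $m=\sqrt{-\det q}$, $n$ the outward unit normal and $K_{\mu\nu}=\nabla_\mu n_\nu$. The Einstein equations and junction conditions are

$$
\mathcal E_{ab}\equiv R_{ab}-\tfrac23\Lambda g_{ab}=0,\qquad 
\mathcal J_{\mu\nu}\equiv 2(K_{\mu\nu}-Kq_{\mu\nu})-T_{\mu\nu}=0 . \tag{1}
$$

Each brane carries finitely many real scalars $\phi$ and a gauge field $A$ of a compact group, on a trivial bundle. The Lagrangian $L(q,\phi,D\phi,F)$ is smooth, covariant and gauge invariant. It includes the tension and may differ between the branes. In temporal gauge we write

$$
\varphi=(\phi,A_i),\qquad p=(\Pi,E^i),\qquad s=s[\varphi]=(D_i\phi,B^i),\qquad Z=(\varphi,p,s),
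$$

where $p$ are the canonical momenta. Let $\mathcal H(q,Z)$ be the Hamiltonian density, so that $T^{\mu\nu}=-(2/m)\,\partial\mathcal H/\partial q_{\mu\nu}$. Our hypothesis on the matter is:

**(H)** On an open set of field values, the Legendre map is invertible and the Hessian of $\mathcal H$ in $(p,s)$ is positive definite.

By taking a Schur complement, the Hessian condition says that $L$ is strictly convex in the velocities and strictly concave in $s$. For example, consider

$$
L=-\tfrac12\gamma_{IJ}(\phi)D_\mu\phi^ID^\mu\phi^J-\tfrac14\kappa_{MN}(\phi)F^M_{\mu\nu}F^{N\mu\nu}-U(\phi), \tag{2}
$$

with $\gamma,\kappa$ positive and $U$ arbitrary. Convexity holds when the slices are spacelike, and concavity when $\partial_t$ is timelike.

Denote the residuals of Hamilton's equations by $\mathsf e=(\mathsf e_\varphi,\mathsf e_p)$, and the linearization of $s[\varphi]$ by $s'$. Then

$$
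\mathsf e_Z\equiv(\mathsf e_\varphi,\mathsf e_p,s'\mathsf e_\varphi)=\partial_tZ-\mathcal C\,\mathcal H_Z-b(q,Z), \tag{3}
$$

where $b$ contains no derivatives and

$$
\mathcal C(\,\cdot\,;\pi,\epsilon;P,\beta)=(0;\ \mathrm{div}P,\ -\mathrm{curl}\,\beta;\ \mathrm{grad}\,\pi,\ \mathrm{curl}\,\epsilon).
$$

The operator $\mathcal C$ has constant coefficients and is skew-adjoint. Its symbol $\mathcal C(\xi)$ has constant rank for $\xi\ne0$. There is also the Gauss constraint $\mathsf G=0$, where $\mathsf G$ is $\partial_iE^i$ plus terms algebraic in $(\varphi,p)$.

### B. Identities

For any configuration $u=(g,\varphi,p)$, the residuals $\mathcal F(u)=(\mathcal E,\mathcal J,\mathsf e,\mathsf G)$ obey

$$
\begin{aligned}
&\nabla^a(\mathcal E_{ab}-\tfrac12g_{ab}\mathcal E^c{}_c)=0,\\
&2n^a\mathcal E_{a\nu}-\nabla^\mu\mathcal J_{\mu\nu}-Y_\nu(\mathsf e_Z,\mathsf G)=0,\\
&\partial_t\mathsf G-\partial_i\mathsf e_{E^i}-Y(\mathsf e)=0 .
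\end{aligned}\tag{4}
$$

Here $Y_\nu$ and $Y$ are linear algebraic expressions with coefficients depending on $(q,Z)$. The first line is the Bianchi identity.

For the other two, suppose first that $\mathsf e$ vanishes to infinite order on a slice. The Noether identities then say that, on this slice, $\nabla^\mu T_{\mu\nu}$ is linear in $\mathsf G$ and $\partial_t\mathsf G=0$. Any configuration can be brought to this form by changing only the time derivatives of $(\varphi,p)$, which shifts $\partial_tZ$ by $-\mathsf e_Z$. Since $\nabla^\mu T_{\mu\nu}$ is affine in $\partial_tZ$, it has the form $Y_\nu(\mathsf e_Z,\mathsf G)$. The Codazzi equation now gives the second line, and the same shift gives the third.

We abbreviate (4) as $\mathcal Y(u)\mathcal F(u)=0$, with $\mathcal Y(u)$ a linear differential operator.

### C. The initial value problem

The initial data are the metric and second fundamental form of the slice $t=0$, its boost angle with each brane, and the values of $\varphi$, $D\phi$ and $F$ on the initial brane slices.

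They must satisfy the constraints and the corner conditions to all orders. This means that they are induced by a smooth configuration $u_0$ on $0\le t\le t_0$ for which $\mathcal F(u_0)$ vanishes to infinite order at $t=0$. We call $u_0$ a *formal solution*. The requirement is necessary, since every smooth solution is a formal solution.

A configuration is *admissible* if the slices are spacelike, $\partial_t$ is timelike, and the matter lies in the set where (H) holds. For (2) this is only a choice of coordinates near $t=0$.

**Theorem 1.** *Let $u_0$ be an admissible formal solution.*

i) *There is a smooth solution $u$ of $\mathcal F(u)=0$ on some interval $0\le t\le t_*$, with the branes at $y=0,R$, which agrees with $u_0$ to infinite order at $t=0$.*

ii) *Any smooth solution with the same initial data coincides with $u$ near $t=0$, up to a diffeomorphism and a gauge transformation.*

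iii) *If formal solutions $u_0^{(i)}$ converge to $u_0$ in $C^\infty$, then for large $i$ the solutions in i) can be chosen on a common interval, where they converge to $u$ in $C^\infty$.*

No symmetry or smallness is assumed, and the signs of $\Lambda$ and of the tensions are arbitrary.

## III. A gauge for non-bending branes

We first fix some notation. A field is *flat* if it is smooth for $t\le t_*$ and vanishes for $t\le0$. The parts of the bulk and of the branes up to time $t$ are $\Omega_t$ and $\Sigma_t$, and $\|\cdot\|_j$ is the $H^j$ norm over $t\le t_*$. This region is a translate of a fixed one, so the Sobolev, trace and interpolation constants are independent of $t_*\le t_0$.

The background $u$ need not be a solution. We assume that $u-u_0$ is flat and $\|u-u_0\|_r\le\delta$, and put $[u]_j=1+\|u-u_0\|_j$. Here $r$ is a large integer, which we increase finitely many times, and $\delta$ is small enough for $u$ to be admissible.

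The symbol $O_k$ denotes a time-dependent operator of order $k$ on the Sobolev spaces of $\mathbb T^3$. Its $l$-fold commutators with $\partial_t,\partial_i$ are required to have order $k$ and norm at most $C_l[u]_{l+r}$.

Our operators are built from pseudodifferential operators whose symbols are smooth functions of finitely many derivatives of $u$. They obey these bounds, because a commutator differentiates the symbol and an operator norm involves only finitely many derivatives of it. Products and adjoints are given by their principal symbols, up to operators of the same class and one order lower [14].

### A. The perturbed equations and junction conditions

Let $v=(h,\delta\varphi,\delta p)$ be a perturbation and $z=\delta Z$. Orthonormalize $(\partial_t,\partial_i,\partial_y)$ to obtain a frame $(e_\alpha,e_4)$, $\alpha=0,\dots,3$. We write the formulas for the brane where $n=e_4$; on the other, $n=-e_4$. The frame components of $h$ split into

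$$
w=(h_{\alpha\beta},\Gamma),\qquad \Gamma=h(n,n),\qquad N_\alpha=h(n,e_\alpha).
$$

The shift $N_\alpha$ is the counterpart of the perturbations $W$ and $B$ of [2].

Put $V_b=\nabla^ah_{ab}-\frac12\nabla_bh^a{}_a$. With dots denoting undifferentiated terms in $h$,

$$
\begin{aligned}
2\,\delta\mathcal E_{ab}&=-\Box h_{ab}+2\nabla_{(a}V_{b)}+\dots,\\
2\,\delta K_{\alpha\beta}&=nh_{\alpha\beta}-2e_{(\alpha}N_{\beta)}+\dots,\\
2V_n&=n\Gamma-nh^\alpha{}_\alpha+2e^\alpha N_\alpha+\dots,\\
V_\beta&=nN_\beta+(\mathcal Bw)_\beta+\dots,
\end{aligned}\tag{5}
$$

where $(\mathcal Bw)_\beta=e^\alpha h_{\alpha\beta}-\frac12e_\beta(h^\alpha{}_\alpha+\Gamma)$. We split $\mathcal B=\mathcal B_0\partial_t+\mathcal B_1$, with $\mathcal B_1$ spatial. Replacing $e_\alpha$ by the components $k_\alpha$ of a covector gives a matrix $\mathcal B(k)$.

Let $\tau$ be the variation of $T$ at fixed $q$, and $\hat\tau=\tau-\frac13q\,\mathrm{tr}\,\tau$. The conditions $\delta\mathcal J=0$ and $V_n=0$ become

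$$
nw=(\hat\tau,\mathrm{tr}\,\hat\tau)+(2e_{(\alpha}N_{\beta)},0)+\dots \tag{6}
$$

Now introduce the DeWitt form

$$
G(w,w)=h^{\alpha\beta}h_{\alpha\beta}+\Gamma^2-\tfrac12(h^\alpha{}_\alpha+\Gamma)^2 .
$$

Direct substitution gives

$$
G\big((\hat\tau,\mathrm{tr}\,\hat\tau),w\big)=\tau^{\alpha\beta}h_{\alpha\beta},\qquad 
G\big((2k_{(\alpha}N_{\beta)},0),w\big)=2N^\beta(\mathcal B(k)w)_\beta . \tag{7}
$$

On the seven-dimensional subspace

$$
h_{0i}=0,\qquad h^\alpha{}_\alpha+\Gamma=0, \tag{8}
$$

$G$ is a sum of squares. It is negative on the four-dimensional $G$-orthogonal complement, onto which $\Pi_-$ projects. We use a constant basis in which $\Pi_-$ is diagonal and $G$ has the matrix $\sigma=1-2\Pi_-$.

Define $Mw=\mathcal H_{Zq_{\mu\nu}}h_{\mu\nu}$ and $\tilde N^\alpha=mN^\alpha$. Then $\tau^{\alpha\beta}h_{\alpha\beta}=-(2/m)\,z\cdot Mw$, and (6), (7) give

$$
\tfrac m2\,\sigma\,nw=-M^Tz+\mathcal B_0^T\partial_t\tilde N-\mathcal B_1^*\tilde N+O_0h . \tag{9}
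$$

Finally, let $S$ be $\mathcal H_{ZZ}$ plus a large multiple of the identity on the $\varphi$ components. By (H), $S$ is positive definite, and $\mathcal CS=\mathcal C\mathcal H_{ZZ}$.

### B. The choice of the shift

The natural energy of (9) is indefinite because of $\sigma$. We use the shift to remove the matter source from the four negative components.

Observe that $\Pi_-\mathcal B(k)^T$ is invertible for real $k$ with $k_0\ne0$. Indeed, by (7) and (8), a vector $N$ in its kernel satisfies

$$
k_0N_i+k_iN_0=0,\qquad -k_0N_0+k_iN_i=0 .
$$

Hence $(k_0^2+k_ik_i)N_0=0$, and $N=0$.

The matrix $\mathcal A(\xi)=\mathcal C(\xi)S$ is skew-Hermitian with respect to $S$. It is therefore diagonalizable, with eigenvalues $i\omega$, $\omega$ real. We define $\mathcal N(\xi)$ to be zero on its kernel. On an eigenvector $z$ with $\omega\neq0$ we define it by

$$
i\,\Pi_-\mathcal B(k)^T\mathcal N(\xi)z=\Pi_-M^Tz,\qquad k=\omega\,dt+\xi_i\,dx^i . \tag{10}
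$$

This is possible because $k_0$ is a non-zero multiple of $\omega$. Equivalently,

$$
\mathcal N(\xi)=\frac1{2\pi i}\oint\big[i\Pi_-\mathcal B(k)^T\big]^{-1}\Pi_-M^T(\omega+i\mathcal A)^{-1}d\omega ,
$$

where the contour runs close to the non-zero eigenvalues $\omega$ and does not enclose zero. These eigenvalues stay away from zero locally, because $\mathcal A$ has constant rank. Thus $\mathcal N$ is smooth in $(q,Z,\xi)$ even where eigenvalues cross.

The symbol is homogeneous of degree $-1$ and satisfies $\mathcal N(-\xi)=\overline{\mathcal N(\xi)}$. Setting $\mathcal N(0)=0$, we obtain a real operator $\mathcal N=O_{-1}$. Write $\mathcal R=\mathcal N^*$.

### C. The reduced system

Given a flat source $f=(f_{ab},f_{\mathcal J},f_\varphi,f_p,f_{\mathsf G})$, we impose

$$
\begin{gathered}
\delta\mathcal E_{ab}-\nabla_{(a}V_{b)}=f_{ab}\quad\text{in the bulk},\\
\delta\mathcal J=f_{\mathcal J},\quad V_n=0,\quad 
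\delta\mathsf e_\varphi=f_\varphi+\mathcal R_pV,\quad 
\delta\mathsf e_p=f_p+(\mathcal C\mathcal R)_pV\quad\text{on the branes}.
\end{gathered}\tag{11}
$$

Here $\mathcal R$ acts on the tangential components $V_\beta$, and a subscript selects a block of components. The added terms vanish in harmonic gauge.

We treat $\delta s$ as an independent unknown. Its equation is obtained by inserting the $\delta\varphi$ equation into $\partial_t(s'\delta\varphi)$. Then $\partial_t(\delta s-s'\delta\varphi)=0$, so the relation $\delta s=s'\delta\varphi$ is recovered for flat solutions. By (3), the matter equations read

$$
\partial_tz=\mathcal C(Sz+Mw)+\mathcal QV+O_0(z,h)+f_Z, \tag{12}
$$

with $f_Z=(f_\varphi,f_p,s'f_\varphi)$ and

$$
\mathcal Q=(\mathcal R_p,(\mathcal C\mathcal R)_p,s'\mathcal R_p)=\mathcal C\mathcal R+O_{-1}.
$$

The term $\partial_tw$ in $V$ is removed by passing to $z'=z-\mathcal Q\mathcal B_0w$. Using (5), we find

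$$
\begin{gathered}
\partial_tz'=\mathcal C(Sz'+\mathcal M_0w)+\mathcal Q\,nN+O_0(z',h)+f_Z,\\
\mathcal M_0=M+S\mathcal C\mathcal R\mathcal B_0+\mathcal R\mathcal B_1 .
\end{gathered}\tag{13}
$$

Let $\mathcal P=(1-\partial_i\partial_i)^{1/2}$. **Our gauge condition** on the branes is

$$
\tilde N=\mathcal Nz'-\mathcal P^{-1}\zeta,\qquad \partial_t\zeta=\mathcal P\mathcal N\mathcal Q\,nN . \tag{14}
$$

The auxiliary field $\zeta$ cancels $nN$ from the time derivative of the shift:

$$
\partial_t\tilde N=\mathcal N\mathcal CSz'+O_0h+O_{-1}z'+\mathcal Nf_Z .
$$

Substituting in (9) and using $\mathcal C^*=-\mathcal C$, we obtain, apart from source terms,

$$
\tfrac m2\,\sigma\,nw=-\mathcal M_0^*z'+O_{-1}z'+O_0\zeta+O_0h . \tag{15}
$$

Thus the same operator $\mathcal M_0$ appears in (13) and, as its adjoint, in (15).

On an eigenvector $z$ with $\omega\neq0$, the principal symbol of $-\mathcal M_0^*$ gives $-M^Tz+i\mathcal B(k)^T\mathcal Nz$. By (10), $\Pi_-$ annihilates this vector. These eigenvectors span the range of $\mathcal C(\xi)$, so $\mathcal C\mathcal M_0\Pi_-=O_0$. Consequently

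$$
\mathcal C\mathcal M_0=\mathcal C\mathcal M_0\sigma+O_0, \tag{16}
$$

and $\sigma$ can be absorbed in the coupling operator.

In summary, put $\mathsf z=(z',\zeta)$, and extend $\mathcal C$ by zero and $S$ by the identity. Then (11) and (14) are equivalent to a system of the form

$$
\begin{aligned}
\Box h&=\mathcal Lh+f_1,\\
\tfrac m2\,nw&=-\mathcal M^*\mathsf z+O_0h+f_2,\\
N&=\mathcal K\mathsf z+f_3,\\
\partial_t\mathsf z&=\mathcal C(S\mathsf z+\mathcal Mw)+\hat{\mathcal Q}\,nN+O_0(\mathsf z,h)+f_4 .
\end{aligned}\tag{17}
$$

Here $\Box$ acts on each component as on a scalar, and $\mathcal L$ is a first-order differential operator. The operator $\mathcal M=(\mathcal M_0\sigma+O_{-1},O_0)$ collects the $\mathsf z$-terms of (15). Furthermore $\mathcal K=m^{-1}(\mathcal N,-\mathcal P^{-1})$, with the index lowered, and $\hat{\mathcal Q}=(\mathcal Q,\mathcal P\mathcal N\mathcal Q)$. Hence

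$$
\mathcal M=O_0,\qquad \hat{\mathcal Q}=O_0,\qquad \mathcal K=O_{-1},\qquad \mathcal K\hat{\mathcal Q}=0 . \tag{18}
$$

## IV. Energy exchange between the branes and the bulk

### A. Solving the reduced system

**Lemma 1.** *Consider any system (17) in which $S$ is symmetric and positive, $\mathcal C$ is a skew-adjoint operator of order at most one with constant coefficients, and (18) holds. For flat sources it has a unique flat solution, and*

$$
\|h\|_{j+1}+\|\mathsf z\|_j\le C_j\big(\|f\|_{j+1}+[u]_{j+r}\|f\|_1\big). \tag{19}
$$

*Basic estimate.* Regard $f_2$ as the trace of a bulk function, and define

$$
\begin{aligned}
X(t)&=\sup_{t'\le t}\big(\|h\|^2_{H^1(\Omega)}+\|\partial_th\|^2_{L^2(\Omega)}+\|\mathsf z\|^2_{L^2(\partial\Omega)}\big)+\|nN\|^2_{L^2(\Sigma_t)},\\
\mathsf f(t)&=\|f_1\|_{L^2(\Omega_t)}+\|f_2\|_{H^1(\Omega_t)}+\|f_3\|_{H^1(\Sigma_t)}+\|f_4\|_{L^2(\Sigma_t)} .
\end{aligned}
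$$

The terms $\mathcal Lh$, $O_0h$ and $O_0(\mathsf z,h)$ may be counted as sources, since they add at most $C\int_0^tX$ to $\mathsf f^2$. For the term $O_0h$ in the second line of (17), let the operator act on each slice of constant $y$ near the brane.

Let $I$ be the scalar wave energy associated with $\partial_t$. The multipliers $\partial_t$ and $n$ give the usual Dirichlet estimate [15],

$$
I[N](t)+\|nN\|^2_{L^2(\Sigma_t)}\le C\Big(\|N\|^2_{H^1(\Sigma_t)}+\mathsf f^2+\int_0^tX\Big). \tag{20}
$$

Since $\mathcal K\hat{\mathcal Q}=0$, the boundary value of $\partial_tN$ contains no $nN$. Since $\mathcal K$ has order $-1$, it follows that $\|N\|^2_{H^1(\Sigma_t)}\le C(\mathsf f^2+\int_0^tX)$.

For the other variables we use

$$
I_{\rm tot}=\tfrac12I[w]+\tfrac12\langle S\mathsf z,\mathsf z\rangle+\langle\mathsf z,\mathcal Mw\rangle+c\|w\|^2_{L^2(\Omega)},
$$

where the brackets are integrals over $\partial\Omega$. This is coercive for large $c$, by the inequality

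$$
\|w\|^2_{L^2(\partial\Omega)}\le\epsilon\|w\|^2_{H^1(\Omega)}+C_\epsilon\|w\|^2_{L^2(\Omega)} .
$$

The time derivative of $I_{\rm tot}$ has three contributions that need attention.

i) The flux of $\frac12I[w]$ through the branes is $-\langle\mathsf z,\mathcal M\partial_tw\rangle+\langle f_2,\partial_tw\rangle$. Its first term cancels the term in which $\partial_t$ falls on $w$ in $\langle\mathsf z,\mathcal Mw\rangle$.

ii) The terms in which $\partial_t$ falls on $\mathsf z$ add up to $\langle S\mathsf z+\mathcal Mw,\partial_t\mathsf z\rangle$. Skew-adjointness removes $\mathcal C$. What remains is $\langle S\mathsf z+\mathcal Mw,\hat{\mathcal Q}\,nN+f_4\rangle$, which is controlled by (20).

iii) With $\chi=(2y/R-1)f_2$, integration by parts in $y$ and $t$ gives

$$
\int_0^t\langle f_2,\partial_tw\rangle=\int_{\Omega_t}(\partial_y\chi\,\partial_tw-\partial_t\chi\,\partial_yw)+\int_{\{t\}\times\Omega}\chi\,\partial_yw .
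$$

This is bounded by $C\,\mathsf f\,X^{1/2}$.

All other terms are bounded by $C(\mathsf f^2+\int_0^tX)$ after integration in time. Gronwall's inequality yields

$$
X(t)\le C\,\mathsf f(t)^2, \tag{21}
$$

which also proves uniqueness.

*Higher derivatives.* Put $\mathsf y_j(t)=\|h\|_{H^{j+1}(\Omega_t)}+\|\mathsf z\|_{H^j(\Sigma_t)}$, and apply up to $j$ of the derivatives $\partial_t,\partial_i$ to (17). The result is again of the form (17), with commutators added to the sources.

- The commutators in $f_1$ contain at most $j+1$ derivatives of $h$.
- Those in $f_2$ and $f_3$ contain at most $j$ derivatives of $h$ and $j-1$ of $\mathsf z$.
- Those in $f_4$ contain at most $j$ derivatives of $\mathsf z$, and traces of at most $j$ derivatives of $h$.

By the Leibniz rule, the trace theorem and interpolation, they add at most $C_j(\mathsf y_j+[u]_{j+r}\mathsf y_0)$ to $\mathsf f$.

Estimate (21) now controls all derivatives with at most one factor $\partial_y$. The others are recovered successively from the bulk equation, since $g^{yy}>0$, at the cost of $C_j(\|f_1\|_{j-1}+\mathsf y_{j-1}+[u]_{j+r}\mathsf y_0)$. Gronwall's inequality for $\mathsf y_j^2$ and induction on $j$ give (19).

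*Existence.* We use the classical fact that the scalar wave equation, with flat source and flat Dirichlet or Neumann data, has a flat solution [16].

Let $J_\epsilon$ be a symmetric mollifier on $\mathbb T^3$. Replace $\mathcal C$ by $J_\epsilon\mathcal CJ_\epsilon$ and $\mathcal M$ by $J_\epsilon\mathcal M$. The preceding estimates hold uniformly in $\epsilon$.

For fixed $\epsilon$ we iterate. The new $\mathsf z$ is obtained by integrating the last line of (17) with the old right-hand side. The new $h$ solves the scalar problems with the new $\mathsf z$, and with the old $h$ in the lower-order terms.

Let $X_l$ be the quantity $X$ for the $l$-th difference of iterates. Because $\mathcal K\hat{\mathcal Q}=0$, (20) bounds $\|nN_{l+1}\|^2$ by $C_\epsilon\int_0^tX_l$. The rest of $X_{l+1}$ is at most $C_\epsilon(\int_0^tX_l+\|nN_l\|^2)$. Therefore

$$
X_{l+1}(t)\le C_\epsilon\int_0^t(X_l+X_{l-1}) .
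$$

The same inequality holds after commuting derivatives as above, so the iteration converges in every Sobolev norm. We let $\epsilon\to0$ using (19) and compactness. ∎

### B. Propagation of the gauge condition

**Lemma 2.** *For every flat $f$ there is a flat $v$ such that*

$$
\|v\|_j\le C_j\big(\|f\|_{j+r}+[u]_{j+r}\|f\|_r\big), \tag{22}
$$

$$
\|\mathcal F'(u)v-f\|_0\le C\big(\|\mathcal F(u)\|_r\|v\|_r+\|\mathcal Y(u)f\|_1\big). \tag{23}
$$

*Proof.* Solve (11) and (14) by Lemma 1, which gives (22). By construction, the defect $d=\mathcal F'(u)v-f$ has components

$$
d_{ab}=\nabla_{(a}V_{b)},\qquad d_{\mathcal J}=0,\qquad d_Z=\mathcal QV,
$$

together with an undetermined $d_{\mathsf G}$. Differentiating (4) gives

$$
\iota\equiv\mathcal Y(u)d=-(\mathcal Y'(u)v)\mathcal F(u)-\mathcal Y(u)f .
$$

Written out, the three components of this equation are

$$
\begin{aligned}
\Box V_b+R_b{}^cV_c&=2\iota_1,\\
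nV_\beta&=O_0V+O_0d_{\mathsf G}+\iota_2,\\
\partial_td_{\mathsf G}&=O_0V+\iota_3 .
\end{aligned}
$$

In the second line we used $V_n=0$ on the branes. In the third we used that $d_{E}$ is a curl, so that its divergence vanishes.

This is a system of the form (17) with $\mathcal C=\mathcal K=\hat{\mathcal Q}=0$. Hence $\|V\|_1+\|d_{\mathsf G}\|_0\le C\|\iota\|_1$, which proves (23). ∎

In particular, on an exact background the linearized equations can be solved for every conserved source, with bounds uniform in the wave number.

## V. The non-linear problem

### A. Existence and continuous dependence

Apply Lemma 2 with $f=-\mathcal F(u)$, for which $\mathcal Y(u)f=0$. After increasing $r$, we have

$$
\|\mathcal F(u)\|_j+\|v\|_j\le C_j[u]_{j+r},\qquad \|v\|_0\le C\|\mathcal F(u)\|_r . \tag{24}
$$

Let $\mathcal S_\theta$ be convolution at scale $1/\theta$ with a smooth, compactly supported kernel of unit integral, supported in $t\ge0$. Bulk fields are first extended across the branes by an extension operator bounded on all $H^j$. Then $\mathcal S_\theta$ preserves flatness, and

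$$
\|\mathcal S_\theta v\|_{j+r}\le C_j\theta^r\|v\|_j,\qquad \|(1-\mathcal S_\theta)v\|_r\le C\theta^{-1}\|v\|_{r+1}.
$$

As long as $u+\mathcal S_\theta v$ stays in the $\delta$-ball, Taylor's formula and (23) give

$$
\|\mathcal F(u+\mathcal S_\theta v)\|_0\le C\big(\|\mathcal F(u)\|_r^2+\|v\|_r^2+\theta^{-1}\|v\|_{r+1}\big). \tag{25}
$$

Following the scheme of [13], set $\theta_l=\theta^{(3/2)^l}$ with $\theta\ge2$, and $u_{l+1}=u_l+\mathcal S_{\theta_l}v_l$. We prove by induction that

$$
\|u_l-u_0\|_r\le\delta,\qquad \|\mathcal F(u_l)\|_0\le\theta_l^{-1}. \tag{26}
$$

Assume (26) up to step $l$. By (24), $[u_{i+1}]_{j+r}\le C_j\theta_i^r[u_i]_{j+r}$ for $i\le l$. Since $\prod_{i<l}\theta_i^r\le\theta_l^{2r}$, we obtain

$$
\|\mathcal F(u_l)\|_j+\|v_l\|_j\le C_j\theta_l^{2r+1}\qquad\text{for every }j .
$$

The constants do not depend on $l$, $\theta$ or $t_*$, and the exponent does not depend on $j$. Interpolating with (26) gives $\|\mathcal F(u_l)\|_j\le C_j\theta_l^{-15/16}$. The second inequality of (24) and another interpolation then give

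$$
\|v_l\|_j\le C_j\theta_l^{-7/8}\qquad\text{for every }j . \tag{27}
$$

Thus $\|u_{l+1}-u_0\|_r\le C\theta^{-7/8}$ and, by (25), $\|\mathcal F(u_{l+1})\|_0\le C\theta_l^{-7/4}$. For $\theta$ large, these imply (26) at step $l+1$.

With $\theta$ fixed, (26) holds at $l=0$ once $t_*$ is small. By (27), the iterates converge in $C^\infty$ to a solution. This proves part i) of Theorem 1.

For a convergent sequence of formal solutions, $\theta$, $t_*$ and all constants can be chosen uniformly. Each iterate depends continuously on $u_0$, by (19), compactness and the uniqueness in Lemma 1. The convergence in (27) is uniform. This proves part iii).

### B. Uniqueness

Let $\tilde u$ be a second smooth solution with the same data.

*Taylor series.* In Gaussian coordinates based on the initial slice, the Einstein equations determine the Taylor series of the metric. By continuity they do so up to the corners.

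Parametrize each brane by its intrinsic geodesics orthogonal to the initial brane slice, and use temporal gauge along them. Their normal acceleration is fixed by $K_{\mu\nu}$, and hence by the matter through (1). Together with the matter equations, this expresses the second time derivatives of the embedding and of $\varphi$ through terms with at most one time derivative. Their Taylor series are therefore determined as well. After a diffeomorphism and a gauge transformation, $\tilde u-u$ is flat.

*Gauge.* Consider the wave map from $\tilde g$ to $g$ that agrees with the identity to infinite order at $t=0$, preserves each brane, and maps its normal to a multiple of the normal. Use target coordinates with $\partial_y$ normal to the branes. This is then a semilinear wave system, with a Dirichlet condition for one component and Neumann conditions for the others. It has a smooth solution for a short time, by iteration of the scalar problems (compare [7]).

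We push $\tilde u$ forward by this map and restore temporal gauge. The flat difference $v=\tilde u-u$ then satisfies

$$
N=0\ \text{ on the branes},\qquad \|V\|_1+\|\mathcal F'(u)v\|_1\le C\|v\|_r^2 . \tag{28}
$$

*Duality.* Let $\Theta^{ab}$ be a symmetric test tensor supported in the interior of $\Omega_{t_*}$. Put

$$
\Theta'_{ab}=\Theta_{ab}+2\nabla_{(a}\lambda_{b)}-g_{ab}\nabla\cdot\lambda .
$$

Choose $\lambda$, vanishing to infinite order at $t_*$, such that $\nabla^a\Theta'_{ab}=0$ in the bulk and $\lambda_n=\Theta'_{n\beta}=0$ on the branes. This is a wave system of the type (17), solved backwards in time.

The source $f_{ab}=\Theta'_{ab}-\frac13g_{ab}\Theta'^c{}_c$, with all other components zero, obeys $\mathcal Y(u)f=0$. Lemma 2, also applied backwards, gives an exact solution of $\mathcal F'(u)v'=f$ vanishing to infinite order at $t_*$. After increasing $r$,

$$
\|v'\|_0+\|\lambda\|_0\le C\|\Theta\|_r .
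$$

The equations $\mathcal E=\mathcal J=\mathsf e=0$ are the Euler–Lagrange equations of

$$
\tfrac12\int\sqrt{-g}\,(R-2\Lambda)+\int_{\rm branes}\big[mK+\tfrac12(p\cdot\partial_t\varphi-\mathcal H)\big].
$$

Its second variation at $u$ is symmetric in $v$ and $v'$, with no contributions from $t=0$ or $t=t_*$. Hence

$$
\Big|\int\Theta'\cdot h\Big|\le C\|\mathcal F'(u)v\|_0\|v'\|_0 .
$$

Moreover $\int(\Theta'-\Theta)\cdot h=-2\int\lambda\cdot V$, because $\lambda_n=N=0$ on the branes. By (28), we conclude that $\|h\|_{-r}\le C\|v\|_r^2$.

The linearization of (3) is symmetric hyperbolic, so $\|z\|_0\le C(\|h\|_2+\|v\|_r^2)$. All higher norms of $v$ are bounded, and interpolation gives $\|v\|_0\le C\|v\|_0^{3/2}$ with $C$ independent of $t_*$. As $\|v\|_0\to0$ for $t_*\to0$, we have $v=0$ for small $t_*$. This completes the proof of Theorem 1. ∎

## VI. Ghost fields on a brane

Reversing the sign of the Lagrangian of a free scalar leaves its wave equation unchanged, and does not affect local well-posedness in four-dimensional gravity. On a brane the situation is different.

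Take $\Lambda=0$ and the flat bulk

$$
ds^2=-y^2dt^2+dy^2+dx^2+dx_\perp^2,\qquad y_1\le y\le y_2=1,\quad y_1>0,
$$

where $x$ and the two coordinates $x_\perp$ have period $2\pi$. On the two branes we take

$$
L_1=-\tfrac12(\partial\phi)^2+\frac1{y_1},\qquad L_2=+\tfrac12(\partial\phi)^2-1 .
$$

Only the second field is a ghost. With $K$ computed along $+\partial_y$, the junction condition at $y=y_n$ is

$$
2K^\mu{}_\nu=-\partial^\mu\phi\,\partial_\nu\phi+\Big[\tfrac16(\partial\phi)^2+\frac1{3y_n}\Big]\delta^\mu_\nu . \tag{29}
$$

It is solved by $\phi=\sqrt{2y_n}\,t$.

### A. The perturbed junction conditions

The metric

$$
e^{-4\Psi}(-y^2dt^2+dy^2+dx^2)+e^{2\Psi}dx_\perp^2,\qquad \Psi=\Psi(t,y,x),
$$

has $V=0$, and so solves the linearized Einstein equations when $\Box\Psi=0$. Displace the outer brane to $y=1+\epsilon(t,x)$ and put $\phi=\sqrt2(t+\psi)$. Then

$$
\begin{gathered}
\delta K^t{}_t=\epsilon_{tt}-\epsilon+2\Psi-2\Psi_y,\qquad \delta K^x{}_t=-\epsilon_{tx},\\
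\delta K^x{}_x=-\epsilon_{xx}-2\Psi_y,\qquad \delta K^\perp{}_\perp=\Psi_y,\qquad
\delta(\partial\phi)^2=-4(\psi_t-\epsilon+2\Psi).
\end{gathered}
$$

All components of (29) hold if

$$
\psi=\epsilon_t,\qquad \epsilon_{tt}-\epsilon+2\Psi=\epsilon_{xx}=-3\Psi_y .
$$

The scalar field equation follows from the Codazzi equation, since $\partial\phi\ne0$. The inner brane is treated by rescaling $y$ and $x$.

For $\Psi=\Phi(y)e^{\mu t+ikx}$, elimination of $\epsilon$ leaves

$$
\begin{gathered}
(y\partial_y)^2\Phi=(\mu^2+k^2y^2)\Phi,\\
3(\mu^2+k^2y^2-1)\,y\Phi_y=-2k^2y^2\Phi\qquad\text{at }y=y_1,\ 1 .
\end{gathered}\tag{30}
$$

### B. Short wavelengths

Put $\eta=(2k^2)^{-1/3}$, $y=e^{-\eta\rho}$ and $\mu^2+k^2=\eta^{-2}\lambda$. Then (30) becomes

$$
\Phi_{\rho\rho}=U_k\Phi,\qquad U_k=\lambda-\frac{1-e^{-2\eta\rho}}{2\eta},\qquad 3(U_k-\eta^2)\Phi_\rho=y^2\Phi\ \text{ at both ends}.
$$

As $k\to\infty$, the inner brane recedes to $\rho=\infty$ and $U_k\to\lambda-\rho$ locally uniformly.

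Let $\mathrm{Im}\,\lambda<0$, and let $\Phi\neq0$ satisfy the inner condition. Then $\mathrm{Im}(\bar\Phi\Phi_\rho)>0$ at the inner brane. Integrating the equation against $\bar\Phi$ gives

$$
\mathrm{Im}(\bar\Phi\Phi_\rho)\big|_{\rho=0}\ge|\mathrm{Im}\,\lambda|\int|\Phi|^2d\rho . \tag{31}
$$

We may therefore normalize $\Phi=1$ at $\rho=0$, and $a_k(\lambda)=\Phi_\rho|_{\rho=0}$ is holomorphic in the lower half-plane.

The integral over $0\le\rho\le1$ is at least $c|a_k|^2-C$. Hence (31) bounds $a_k$ and $\int|\Phi|^2$, locally uniformly in $\lambda$ and uniformly in large $k$. Any limit of $\Phi$ is thus a square-integrable solution of $\Phi_{\rho\rho}=(\lambda-\rho)\Phi$. By the asymptotics of the Airy functions, it is a multiple of $\mathrm{Ai}(e^{2\pi i/3}(\lambda-\rho))$. This identifies the locally uniform limit of $a_k$.

The outer condition $3(\lambda-\eta^2)a_k=1$ consequently tends to

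$$
3\nu\,\mathrm{Ai}'(\nu)+\mathrm{Ai}(\nu)=0,\qquad \nu=e^{2\pi i/3}\lambda .
$$

The left-hand side is positive at $\nu=0$ and negative for large real $\nu$, so it has a root $\nu_0>0$. The corresponding $\lambda=e^{-2\pi i/3}\nu_0$ lies in the lower half-plane. By Hurwitz's theorem, the exact condition has roots converging to it. Solving for $\mu$ proves the following.

**Theorem 2.** *For every large integer $k$, the linearized equations about this static two-brane solution have a mode with*

$$
\mathrm{Re}\,\mu=\big(2^{-4/3}\sqrt3\,\nu_0+o(1)\big)\,k^{1/3}.
$$

These modes are not pure gauge, since the curvature of the flat bulk is perturbed by $\delta R_{x\perp x\perp}=k^2\Psi$. By (30) and (31), each Sobolev norm of their initial data grows at most polynomially in $k$.

Multiplying by $e^{-k^{1/6}}$ therefore gives data that tend to zero in $C^\infty$, while the curvature diverges at every $t>0$. The linearized problem is ill posed in any gauge. This last argument is the one used in [11] for conformal boundary conditions, where the same exponent $1/3$ occurs.

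## VII. Discussion

We have extended the non-bending gauge of [2] from scalar perturbations of cosmological backgrounds to all perturbations of an arbitrary background with an empty bulk. The shift on the branes is chosen so that the matter exchanges energy, at leading order, only with the positive components of the metric perturbation. This gives existence, geometric uniqueness and continuous dependence for the non-linear equations.

The theorem goes beyond the mode-by-mode linear result of [5] and the pure-tension result of [7]. Apart from (H), the propagation speeds of the matter play no role in the proof. Theorem 2 shows that hyperbolicity of the matter equations alone would not be enough: the sign of the energy matters already for the short-time problem.

Our results are local in time and concern smooth data, toroidal branes and a bulk containing only a cosmological constant. We have not treated fermions or collisionless matter. We have also not shown that (H) is necessary for every Lagrangian, and Theorem 2 is a statement about the linearized equations. The long-time stability of cosmological two-brane solutions is a separate problem, for which the estimates of Section IV may be a starting point.
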